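\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\ALG}{\ensuremath{\mathit{Hedge}}}
\newcommand{\ADV}{\ensuremath{\mathit{ADV}}}
\newcommand{\OPT}{\ensuremath{\mathit{OPT}}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title{Nearly optimal online scheduling for\\ multiprocessor flow and energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online preemptive scheduling of jobs with arbitrary work on $m$
identical processors.
For every fixed $m\ge2$, we determine the best competitive ratio in two
standard models, up to logarithmic factors.
For total flow plus energy with $\text{power}=\text{speed}^\alpha$, it is
$\tilde\Theta(\sqrt\alpha)$.
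For total flow on processors $1+\eps$ times as fast as the adversary's, it is
$\tilde\Theta(1/\sqrt\eps)$.
The best published upper bounds were $O(\alpha/\log\alpha)$ and $O(1/\eps)$.

Our algorithms are deterministic and our lower bounds allow randomization.
We also show that the square-root bounds cannot hold uniformly in $m$: with
speed $1+\eps$, the ratio is $\Omega(\min\{\sqrt{m/\eps},\,\eps^{-3/5}\})$.
\end{abstract}

\section{Introduction}

A processor with {\em speed scaling} saves energy by running slowly, at the
price of making its jobs wait.
On a multiprocessor, the scheduler faces a second tradeoff.
Running short jobs first keeps the queue small, but it leaves the long jobs for
last, and a long job cannot be spread over several processors.
This paper determines how well an online scheduler can manage these tradeoffs.

The input is a sequence of jobs, where job $j$ has {\em release time} $r_j$ and
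{\em work} $w_j$.
An {\em online} algorithm learns of the job and its work at time $r_j$.
There are $m$ identical processors.
Jobs may be preempted and migrated, but a job uses only one processor at a
time.
As usual, processors may be time-shared arbitrarily finely.
Thus, a {\em speed-$\sigma$ schedule} gives each job a rate of at most
$\sigma$, with total rate at most $m\sigma$.
We write $n^A(t)$ for the number of released, unfinished jobs in schedule $A$
at time $t$.
The {\em total flow} of $A$ is $\int n^A(t)\,dt$.
An algorithm is {\em $\rho$-competitive} if its (expected) cost is always at
most $\rho$ times the offline optimum.

Bunde~\cite{bunde} showed how to reduce power-aware multiprocessor scheduling
of equal-work jobs to uniprocessor scheduling, and named online guarantees for
makespan or total flow as the main open problem.
A constant ratio for flow is impossible under a hard energy budget~\cite{bps},
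so the standard online objective is {\em flow plus energy}~\cite{af}, where a
processor at speed $\sigma$ uses power $\sigma^\alpha$.
This objective has a $2$-competitive algorithm on one processor~\cite{awt},
and also on many processors if the jobs have equal work~\cite{vn}.
For arbitrary jobs on $m\ge2$ processors, the best published ratio is
$O(\alpha/\log\alpha)$~\cite{dh}.

Behind this problem lies a classical one.
In the {\em speed augmentation} model~\cite{kp,pstw}, energy is ignored and a
speed-$(1+\eps)$ online schedule is compared with the best unit-speed
schedule.
The best published ratio for total flow is $O(1/\eps)$, achieved for example by
Shortest Remaining Processing Time (SRPT)~\cite{fm}.

\paragraph*{Results}
We prove the following.
\begin{itemize}

\item
With speed $1+\eps$ and any fixed $m$, total flow has a deterministic
$O(\eps^{-1/2}\log^3(1/\eps))$-competitive algorithm.

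\item
With speed $1+\eps$ and any $m\ge2$, every randomized algorithm has ratio
$\Omega(\min\{\sqrt{m/\eps},\,\eps^{-3/5}\})$.
Hence the exponent $1/2$ is optimal for each fixed $m$, and the constant in the
upper bound must depend on $m$.

\item
For flow plus energy and any fixed $m\ge2$, the optimal ratio, deterministic or
randomized, is $O(\sqrt\alpha\log^3\alpha)$ and
$\Omega(\sqrt{\alpha/\log\alpha})$.

\end{itemize}
These bounds are asymptotic as $\eps\to0$ and $\alpha\to\infty$.
We do not improve the constants for small $\alpha$.

Section~\ref{related-section} reviews earlier work.
Section~\ref{alg-section} gives the algorithm for speed augmentation and
Section~\ref{lower-section} gives the lower bound.
Section~\ref{power-section} carries both over to flow plus energy.
Section~\ref{future-section} lists open problems.

\section{Related work} \label{related-section}

The closest work on speed scaling is by Devanur and Huang~\cite{dh}.
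Their $O(\alpha/\log\alpha)$ bound holds for weighted flow on unrelated
processors, where they prove it optimal.
Earlier, Gupta, Krishnaswamy, and Pruhs~\cite{gkp} obtained $O(\alpha)$ for
unweighted flow.
Vaze and Nair~\cite{vn} analyze multiprocessor SRPT with speed scaling.
The only result we use without proof is the following theorem of Bansal, Chan,
and Pruhs, which they prove for general power functions.

\begin{theorem}[\cite{bcp}] \label{bcp-theorem}
On one processor with $\text{power}=c\cdot\text{speed}^\alpha$, where $c>0$ and
$\alpha>1$, there is a deterministic $3$-competitive algorithm for total flow
plus energy.
\end{theorem}

For fixed speeds, Leonardi and Raz~\cite{lr} show that the optimal ratio
without augmentation is logarithmic in the number of jobs per processor and is
attained by SRPT.
Phillips et al.~\cite{pstw} show that SRPT is $1$-competitive with speed
$2-1/m$.
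Chekuri et al.~\cite{cgkk} obtain a constant ratio with any speed $1+\eps$, and
Fox and Moseley~\cite{fm} prove the bound $4/\eps$ for SRPT.
We know of no published lower bound polynomial in $\alpha$ or $1/\eps$ for the
problems considered here.

We borrow several ideas.
The volume comparison in Lemma~\ref{debt-lemma} is the one used to analyze
SRPT~\cite{lr,fm}, and Lemma~\ref{depth-lemma} adapts the standard proof that
SRPT is optimal on one processor.
Running the largest jobs first is the level algorithm for preemptive
makespan~\cite{hls}.
Our lower bound begins with the dilemma of Leonardi and Raz~\cite{lr}, in which
long jobs compete with a stream of short ones.

\section{Flow scheduling with extra speed} \label{alg-section}

In this section, hidden constants depend only on $m$, and $K$ is an integer
that is sufficiently large in terms of $m$.
We set
\[
\eps=1/K^2,\qquad L=\lceil\log_2K\rceil,\qquad N=2mK,\qquad g=NL,\qquad B=gL^2 .
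\]
A {\em relaxed schedule} has total rate at most $m$, with no limit on the rate
of a single job.
We state our bound in the form needed for speed scaling.

\begin{theorem} \label{main-theorem}
There is a deterministic online algorithm \ALG\ with speed $1+\eps$ and the
following property.
For any relaxed schedule $R$ and unit-speed schedule \ADV\ of the same instance,
\[
n^{\ALG}(t)\le O(KL^3)\,n^R(t)+f(t),
\]
where $f\ge0$, $\int f(t)\,dt=O(KL^3Q)$, and $Q=\int\min\{n^{\ADV}(t),K\}\,dt$.
In particular, \ALG\ is $O(\eps^{-1/2}\log^3(1/\eps))$-competitive for total
flow.
\end{theorem}

The last claim follows by taking both $R$ and \ADV\ to be an optimal unit-speed
schedule.
For other small values of $\eps$, use $K=\lceil\eps^{-1/2}\rceil$.

The idea is to run long jobs early while letting about $K$ short jobs wait.
This costs a factor of about $K$.
To get further ahead on the long jobs, the adversary must keep $K$ jobs waiting
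itself, so the work on which we fall behind is only about $1/K$ times its flow.
Each unit of such work costs $1/\eps$, and the two losses balance when
$K=\eps^{-1/2}$.

\ALG\ simulates a relaxed schedule called the {\em plan}, which sometimes runs
a job at rate above $1$.
We call the work done beyond rate $1$ {\em overrun}.
The real schedule follows the plan and makes up the overrun later.

\subsection{The plan}

The {\em size} $q_j$ of a job is its remaining work in the plan, and the
{\em volume} of a set of jobs is their total size.
Each unfinished job is either in a {\em list}, sorted by non-increasing size,
or in one of the {\em stores} $1,\ldots,K$, which hold at most $B$ jobs each.
A job inserted into the list goes behind jobs of equal size.
{\em Block $c$} consists of list positions $(c-1)N+1,\ldots,cN$, and
{\em level $c$} consists of block $c$ and store $c$ (empty if $c>K$).
The {\em depth} is the index of the last nonempty level, or $0$ if there is
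none, and that level is {\em active}.
Let $M_b$ be the volume of the levels deeper than $b$.
We maintain the following invariant:
\begin{equation} \label{sorted-eqn}
\parbox{0.85\textwidth}{If level $c$ is nonempty, then blocks $1,\ldots,c-1$
are full and none of their jobs is smaller than a job of level $c$.}
\end{equation}

The {\em core} of level $c$ consists of its store and the first $K$ jobs of its
block.
Its {\em water line} $\lambda_c$ is the largest $z\ge0$ such that
\[
\sum_{j\in\text{core}}\min\{q_j,z\}\ \ge\ 2mz .
\]
Equality holds at $z=\lambda_c$, the inequality holds for all smaller $z$, and
fewer than $2m$ jobs of the level are larger than $\lambda_c$.

\paragraph*{Running jobs}
The active level $c$ receives the whole rate $m$.
Let $n$ be the number of jobs in its block, and set
$u=\max\{0,\lceil n/(2K)\rceil-1\}$ and $\ell=m-u\ge1$.
\begin{enumerate}
\item
If the level has fewer than $m$ jobs, each gets rate $1$ and the surplus is
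divided equally among the largest ones.
This is the only source of overrun.
\item
Otherwise, the last $u$ jobs of the block get rate $1$; these are not in the
core.
If the store has at least $K$ jobs and fewer than $\ell$ jobs of the level are
larger than $\lambda_c$, the smallest stored job gets rate $1/(2m)$ and we say
the store is {\em draining}.
The remaining rate goes to the other jobs of the level, largest first, at most
$1$ each, with jobs of equal size sharing equally.
\end{enumerate}
These rules keep the list sorted and preserve~(\ref{sorted-eqn}).

Suppose the store has at least $K$ jobs.
Then $\lambda_c$ falls only while the store is draining.
At such a time, the $a<\ell$ jobs above the water line all have rate $1$.
The other core jobs have volume $(2m-a)\lambda_c$, so $\lambda_c$ falls at rate
at most $(\ell-a)/(2m-a)\le1$.
At most $2m-a-1$ jobs lie on the water line, and they have first claim on rate
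$\ell-a-1/(2m)$, so none of them crosses above it.
The drained job stays smallest in the store, since a job about to overtake it
would be sharing its rate with at least $K-m-2$ others.
In particular, the rates change only finitely often.

\paragraph*{Arrivals}
A new job of work $w$ is inserted into the list.
For each $c$, this makes a job of size $e_c$ {\em enter} the levels $c$ and
deeper.
Here $e_1=w$, and for $c>1$, $e_c$ is the smaller of $w$ and the old size at
position $(c-1)N$, a vacant position counting as $0$.

We then find the smallest $c\le K$, if any, such that block $c$ had at least
$K$ jobs and $e_c>2\lambda_c$, both judged before the insertion.
At this level we make a {\em deposit}, which frees room for short jobs to wait
on behalf of the entering job:
\begin{enumerate}
\item
Move the $g$ list jobs that follow the first $K$ jobs of block $c$ into store
$c$, or all of them if there are fewer than $g$.
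\item
While store $c$ has more than $B$ jobs, {\em return} its smallest job to the
list.
\item
While a store $c'>c$ violates~(\ref{sorted-eqn}), exchange its largest job with
the job at position $(c'-1)N$ and re-sort the list.
If that position is vacant, just move the stored job to the list.
\end{enumerate}
The last step terminates because each exchange increases the volume of the
list.

\begin{lemma} \label{deposit-lemma}
A deposit at level $c$, caused by a job of work $w$, has these properties:
\begin{enumerate}
\item[(a)]
It moves jobs only among levels $c$ and deeper.
All moved jobs, all list jobs behind the first $K$ of block $c$, and all jobs
of deeper levels have size at most $me_c/K\le mw/K$.
\item[(b)]
Together with the insertion, it multiplies $\lambda_c$ by at least $1+1/(4m)$.
\item[(c)]
It leaves store $c$ with volume $O(L)$ times the largest size in level $c$.
No other store gains volume.
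\item[(d)]
It increases no $M_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be the old water line and $q$ the old size of the $K$th job of
block $c$.
Then $q\le\lambda$, so $Kq\le2m\lambda<me_c$.
With~(\ref{sorted-eqn}), this gives (a).

The core gains the entering job and loses at most the job of size $q$, apart
from stored jobs that are replaced by larger ones.
At $z=(1+1/(4m))\lambda\le e_c$, the sum defining the water line is therefore
at least $2m\lambda-2m\lambda/K+z\ge2mz$.
This gives (b).

The old store has fewer than $2m$ jobs above $\lambda$, its other jobs have
volume at most $2m\lambda<me_c$, and the added jobs have volume at most
$gme_c/K=O(Le_c)$.
Exchanges only shrink stores.
This gives (c).

The first two steps delete or shrink entries of the list.
They leave $M_b$ unchanged for $b<c$ and cannot increase it for $b\ge c$.
An exchange moves volume from store $c'$ into blocks before $c'$.
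This gives (d).
\end{proof}

For a multiset $S$ of non-negative numbers, let $\tail_i(S)$ be the sum of all
but the $i$ largest.
With $\tail_{-1}=\infty$, we have
\begin{equation} \label{tail-eqn}
\tail_i(S\cup\{w\})=\min\{\tail_i(S)+w,\ \tail_{i-1}(S)\}.
\end{equation}

\begin{lemma} \label{depth-lemma}
For every relaxed schedule $R$, the depth at time $t$ is at most $n^R(t)$.
Thus, the plan has $O(KL^3)\,n^R(t)$ unfinished jobs.
\end{lemma}

\begin{proof}
Let $S^R$ be the multiset of remaining works in $R$.
We show that $M_b\le\tail_b(S^R)$ for all $b\ge0$ at all times.
While $M_b>0$, it falls at rate $m$, and the right side falls no faster.
An insertion raises $M_b$ by $e_{b+1}$.
This is at most $w$, and for $b\ge1$ it is at most the old volume of block $b$.
So the new $M_b$ is at most the old $M_b+w$ and, for $b\ge1$, at most the old
$M_{b-1}$.
Now apply~(\ref{tail-eqn}) and Lemma~\ref{deposit-lemma}(d).
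Taking $b=n^R(t)$ proves the lemma.
\end{proof}

\subsection{Bounding the overrun}

Call time $t$ {\em heavy} if $n^{\ADV}(t)>K$ and {\em light} otherwise.
The next lemma says, roughly, that the plan overruns a large job only if \ADV\
has fallen behind or has gained by using heavy times.

\begin{lemma} \label{overrun-lemma}
Let $t_0<t_1$, $c\le K$, $W>0$, and $\theta=2mW/K$.
Suppose that $M_{c-1}(t_0)\le W/K$, that the jobs released in $(t_0,t_1]$ have
total work at most $W$, and that at time $t_1$ level $c$ is active and has
fewer than $m$ jobs.
Let $D$ be the set of its jobs larger than $\theta$ at time $t_1$.
Then the overrun received in level $c$ by $D$ during $[t_0,t_1]$ is at most
\[
V(t_1)-M_{c-1}(t_1)+H+O(WL^2/K).
\]
Here $V(t)$ is the work remaining in \ADV\ on jobs released in $(t_0,t]$, and
$H$ is the work \ADV\ does at heavy times in $[t_0,t_1]$ on such jobs with
$w_j>\theta$.
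\end{lemma}

\begin{proof}
We consider only times in $[t_0,t_1]$, during which $M_{c-1}\le2W$.
Call a job {\em big} if its size exceeds $\theta$.
By~(\ref{sorted-eqn}) and Lemma~\ref{deposit-lemma}(a), the big jobs of levels
$c$ and deeper are among the first $K$ of block $c$.
When a big job enters level $c$, all jobs in earlier blocks are big, and they
stay big while level $c$ is nonempty.
By Lemma~\ref{deposit-lemma}(a),
\begin{equation} \label{quiet-eqn}
\parbox{0.85\textwidth}{from the entry of a big job until level $c$ is next
empty, there is no deposit at a level before $c$.}
\end{equation}
Each job of $D$ enters after $t_0$ and stays in level $c$ until $t_1$.
A job of level $c$ that is at least as large as a present job of $D$ remains
so, and therefore belongs to $D$.
Hence the present jobs of $D$ are always the largest in the level.
Their number $d$ is non-decreasing and less than $m$.

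\step{Step 1: Jobs of $D$ are above the water line and enter with
$e_c>2\lambda_c$.}
For $i\in D$, let $\phi=\sum_{j\in\text{core}}\min\{q_j,q_i\}-mq_i$.
If $q_i\le\lambda_c$, then $\phi>0$.
If $q_i>\lambda_c$, then smaller core jobs run only when $i$ has rate at least
$1$, so the sum falls at most $m$ times as fast as $q_i$ and $\phi$ does not
decrease.
Arrivals and deposits do not decrease $\phi$ either.
So if $\phi$ is ever non-negative, it stays non-negative.
But $\phi<0$ at $t_1$, when the level has fewer than $m$ jobs.
Hence $\phi<0$ and $q_i>\lambda_c$ throughout.
Had $i$ entered with $e_c\le2\lambda_c$, the sum would have been at least
$2m\min\{e_c,\lambda_c\}\ge me_c$, a contradiction.

There are two consequences.
First, each entry of a job of $D$ causes a deposit at level $c$, unless block
$c$ had fewer than $K$ jobs.
Second, the plan's rate on the present jobs of $D$, not counting overrun, is
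$\mu=\min\{d,\ell\}$ when level $c$ is active and $\mu=0$ otherwise.

\step{Step 2: Jobs returned by deposits at level $c$ have size at most
$y=4m\theta/B$.}
Suppose a deposit returns a larger job.
Then store $c$ holds $B$ jobs larger than $y$.
The number of such jobs starts below $B/2$ and grows only at deposits at level
$c$, by at most $g$ each time.
So there is a period in which this number is always at least $B/2$ and which
contains $\nu\ge L^2/2-1$ deposits at level $c$.
In this period $\lambda_c\ge\theta$, so these deposits follow entries of big
jobs.
We start the period at the first of them.
By~(\ref{quiet-eqn}), $\lambda_c$ then falls only while the store is draining.

Divide the draining time into consecutive {\em stretches}, where a stretch that
starts with $\lambda_c=\lambda$ consists of the next $\lambda/2$ units of
draining time.
Draining lowers $\ln\lambda_c$ by at most $\ln2$ per stretch.
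A complete stretch drains volume $\lambda/(4m)$.
At its start, at least $B/4$ stored jobs have size at most $8m\lambda/B$, by
the definition of the water line.
Either they all leave the store during the stretch, or the drained job is
always this small and so changes at least $B/(32m^2)-1$ times.
Each change is due to a departure from the store or a deposit.
The period has at most $B+\nu(g+1)$ departures and deposits, so it has
$O(1+\nu/L^2)$ stretches.
Since $\theta\le\lambda_c\le W$, Lemma~\ref{deposit-lemma}(b) gives
\[
\nu\ln\Bigl(1+\frac1{4m}\Bigr)\le\ln K+O(1+\nu/L^2).
\]
Thus $\nu=O(L)$, a contradiction.

\step{Step 3: A comparison with \ADV\ before $D$ enters.}
Let $S$ be the multiset of sizes in levels $c$ and deeper, omitting $D$ and
store $c$.
To each arrival after $t_0$, associate the smaller of its value $e_c$ and the
remaining work of the arriving job in \ADV.
Let $S^*$ be the multiset of these numbers over the arrivals whose entering job
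is not in $D$.
Let $\mu^*\le d$ be the total rate at which the other numbers fall, so that the
sum of $S^*$ falls at rate at most $m-\mu^*$.
Define
\[
\Delta_k^h=\max_{0\le l\le h}\bigl(\tail_{k+l}(S)-\tail_l(S^*)\bigr)^+ .
\]
An insertion adds the same number to $S$ and $S^*$ or changes neither, so
by~(\ref{tail-eqn}) it does not increase $\Delta_k^h$.
A deposit only deletes or shrinks elements of $S$.
(An exchange that lifts a job out of $S$ pushes at most a smaller one in.)
So deposits do not increase $\Delta_k^h$ either.
At almost every time, the derivative of $\Delta_k^h$ is $0$ if $\Delta_k^h=0$,
and otherwise equals the derivative of any maximizing term.

Jobs of level $c'>c$ have size at most $2W/((c'-c)N)$.
By Lemma~\ref{deposit-lemma}(c), the stores deeper than $c$ always have total
volume at most
\[
F=\frac WK+\sum_{i=1}^{K}O(L)\frac{2W}{iN}=O(WL^2/K).
\]
Consider a time with $d=0$ at which $\Delta_k^\infty$ is positive and
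increasing, where $k\ge N$.
Let $l$ be a maximizer and $z$ the $(k+l)$th largest element of $S$.
Since $|S|>N$, the active level is deeper than $c$, and all of the rate $m$
goes to $S$.
Choose the jobs forming $\tail_{k+l}(S)$, preferring running jobs among ties.
Some running job is outside the tail, or the term could not increase.
So every job in the tail is either running or smaller than a running job.
By~(\ref{sorted-eqn}), the tail lies within the active block and the stores,
and $\Delta_k^\infty\le Nz+F$.
Also $\Delta_{k-N}^\infty\ge\Delta_k^\infty+Nz$.
Hence $\Delta_k^\infty\le(\Delta_{k-N}^\infty+F)/2$ at every such time.
Initially $\Delta_k^\infty\le F$, and always $\Delta_0^\infty\le2W$.
By induction on $i$, we get $\Delta_{iN}^\infty\le F+2W/2^i$ as long as $d=0$.
In particular, $\Delta_g^\infty\le F+2W/K$.

\step{Step 4: Entries of $D$.}
For $d\ge1$, let $k=2K(m-d)-d\ge K$ and define
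\[
\Psi=\frac1K\sum_{a=0}^{K-1}\Delta_{k+a}^K .
\]
Suppose a job of $D$ enters.
If block $c$ had fewer than $K$ jobs, then $\Psi=0$ afterwards.
Otherwise a deposit removes $g$ consecutive list jobs of $S$ (or all that
remain), starting within its first $K$ list jobs.
Using Step~2, for every $i\ge K$,
\[
\tail_i(S_{\text{new}})\le\tail_{i+g}(S_{\text{old}})+F+gy ,
\]
where the term $F$ covers the stored jobs among the $i+g$ largest.
Note that $gy=O(W/K)$.
By Step~3, $\Psi=O(WL^2/K)$ after the first entry.
Each later entry lowers $k$ by $2K+1\le g$, so it raises $\Psi$ by at most
$F+gy$.

\step{Step 5: Between arrivals.}
We claim that for $d\ge1$, at almost every time,
\begin{equation} \label{drift-eqn}
\mu^*-\mu+\Psi'\ \le\ m^2/K+\mu^*\cdot[\text{the time is heavy}].
\end{equation}
We bound $\mu^*-\mu+(\Delta_{k+a}^K)'$ for each $a$.

Suppose $\Delta_{k+a}^K=0$.
Then the expression is at most $\mu^*$.
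If the time is light, then $\tail_K(S^*)=0$, so $|S|\le k+a+K$ and
$d+|S|<2K(m-d+1)$.
In that case level $c$ is active with $\ell\ge d$, so $\mu=d\ge\mu^*$ and the
expression is at most $0$.

Suppose $\Delta_{k+a}^K>0$, and let $l_a$ be the largest maximizer.
Then $d+|S|>2K(m-d)$, and $k+a+l_a\le N-d$.
If a deeper level is active, $\tail_{k+a+l_a}(S)$ falls at rate $m=m-\mu$.
If level $c$ is active, then $\ell\le d$, so $\mu=\ell$ and the $m-\mu$
smallest jobs of $S$ run at rate $1$.
The tail again falls at rate $m-\mu$, unless $|S|-m<k+a+l_a<|S|$.
Apart from this exception, the expression is at most
$\mu^*-\mu-(m-\mu)+(m-\mu^*)=0$.
In the exceptional case it is at most $m$.
Because $\tail_i(S)$ is convex in $i$, the maximizer $l_a$ is non-decreasing in
$a$.
So fewer than $m$ values of $a$ are exceptional, which
proves~(\ref{drift-eqn}).

We have $d\ge1$ for at most $2W/m$ time.
Integrating~(\ref{drift-eqn}) and using Step~4 gives
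\[
\int(\mu^*-\mu)\le H+O(WL^2/K).
\]
Let $E$ be the total size of the jobs of $D$ at entry.
Then $\int\mu^*\ge E-V(t_1)$.
At time $t_1$, the set $D$ has volume at least $M_{c-1}(t_1)-m\theta$, so its
overrun is at most $E-M_{c-1}(t_1)+m\theta-\int\mu$.
The lemma follows.
\end{proof}

\subsection{Following the plan}

Let $\eta=1/K$, and let $s_j$ be the rate of job $j$ in the plan.
Each job has a {\em debt} $z_j$, which is $\eta w_j$ at its release.
\ALG\ runs job $j$ at rate $(1-\eta)\min\{s_j,1\}$ and lets its debt grow at
rate $(1-\eta)(s_j-1)^+$.
The work that really remains is thus $(1-\eta)q_j+z_j$.
At the first time $\tau_j$ that $z_j=q_j$, the job is {\em transferred}: we add
$(1-\eta)q_j$ to its debt, and from then on \ALG\ ignores the rate $s_j$.
The plan continues to simulate the job.

The rest of the total rate $(1+\eps)m$ is {\em spare}.
It pays off positive debts, smallest first with ties broken by index, at rate
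at most $1/2$ each.
It skips the untransferred jobs with $s_j>1/2$.
No job gets total rate above $1$, so this is a valid schedule.
At any time, at most $4m$ debts are being paid and fewer than $2m$ are skipped.

A job with no debt at its transfer is finished.
Any other job has {\em class} $x$, the integer power of $2$ for which its debt
just after the transfer lies in $(x/2,x]$.
A time is an {\em $x$-gap} if the plan is empty or its active level has a job
larger than $Kx$.
Let $\delta_x(t)=\eps+1/(2K)$ at $x$-gaps and $\delta_x(t)=\eps$ otherwise.
For a job $j$ of class $x$, let $I_j$ be the interval starting at $\tau_j$ with
$\int_{I_j}\delta_x=11mx$.
Then
\begin{equation} \label{life-eqn}
Kx\le|I_j|\le11mK^2x,\quad\text{and the $x$-gaps in $I_j$ have total length at
most $22mKx$.}
\end{equation}

\begin{lemma} \label{debt-lemma}
Let $\pi(t)$ be the number of unfinished jobs in the plan, and let $\kappa(t)$
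be the number of classes having a job $j$ with $t\in I_j$.
Then $n^{\ALG}(t)=O(\pi(t)+\kappa(t))$.
\end{lemma}

\begin{proof}
Let $Z_x$ be the sum of the debts that are at most $x$, and let
\[
U_x=\sum_{j:\,\eta q_j\le x}\eta q_j
+\sum_{j\text{ transferred}:\,q_j\le x}(1-\eta)q_j .
\]
Then $\sum_xU_x/x\le4\pi$.
An arrival or transfer raises $U_x$ at least as much as $Z_x$.
At an $x$-gap, jobs of size at most $Kx$ get total rate at most $m-1/2$ in the
plan.
It follows that, at all times, the spare rate exceeds the growth rate of the
debts plus the rate at which $U_x$ falls by at least $\delta_x$.
So $Z_x-U_x$ can increase only when some spare rate is not spent on debts of at
most $x$.
This includes the moments when a debt falls to $x$.
At all such times there are at most $6m$ positive debts of at most $x$, and
therefore $Z_x\le U_x+6mx$ always.

Let $j$ have class $x$.
After $\tau_j$, let $Z^j$ be the sum of $z_j$ and the debts ahead of it in the
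payment order.
No debt overtakes $z_j$.
Spare rate is spent outside $Z^j$, or left unused, only while $j$ is paid at
rate $1/2$.
This lasts at most $2x$ time and involves at most $4mx$ work.
Hence, while $j$ is unfinished,
\[
0\le Z^j(t)\le U_x(t)+10mx-\int_{\tau_j}^t\delta_x .
\]
So if $j$ is unfinished at a time $t$ after $I_j$, then $U_x(t)\ge x$.

Now count the transferred, unfinished jobs of class $x$.
At most $4Z_x/x$ have debt at least $x/4$.
At most $4m$ have smaller debt, since all of those were being paid when the
last of them fell below $x/4$.
So there are $O(1+U_x/x)$ such jobs, and there are none unless $U_x\ge x$ or
class $x$ counts toward $\kappa$.
Finally, at most $\pi$ jobs are untransferred.
\end{proof}

\subsection{Paying for the debts}

Let $\Lambda=c_0K/L^2$, where $c_0>0$ is a sufficiently small constant.
For a job $j$ of class $x$, let $E_j$ be the interval from $r_j-\Lambda x$ to
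the end of $I_j$.
Every finite family of intervals has a subfamily with the same union that
covers no point more than twice.
For each class, fix such a subfamily of the $E_j$ and call its jobs
{\em chosen}.

\begin{lemma} \label{charge-lemma}
The sum of $|I_j|$ over the chosen jobs is $O(KL^3Q)$.
\end{lemma}

\begin{proof}
We have $\sum_jw_j\le mQ$, and the heavy times have measure at most $Q/K$.
Let $\Gamma$ be the union of all nondegenerate closed intervals that are at
least half heavy.
It contains the heavy times, and the covering fact above gives
$|\Gamma|\le4Q/K$.

Call a light time {\em $x$-crowded} if $[x/K^4,K^2x]$ contains the largest size
in some level, or the work $w_i$ of some job unfinished in \ADV.
Call the other light times {\em $x$-clear}.
By Lemma~\ref{depth-lemma}, a light time $t$ is crowded for
$O(L\,n^{\ADV}(t))$ classes.
For a chosen job $j$ of class $x$, let $\chi_j$ be the measure of the
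$x$-crowded times in $E_j$.
Then $\sum_j\chi_j=O(LQ)$.

Consider a chosen job $j$ of class $x$.
By the transfer rule, $q_j>x/4$ throughout $[r_j,\tau_j]$, and $\eta w_j$ plus
the overrun of $j$ before $\tau_j$ exceeds $x/4$.
We put $j$ in the first of five cases that applies.

\step{Case 1: A job of work at least $\Lambda x$ is released in $E_j$.}
A job of work $w$ plays this role for at most two chosen jobs in each class
$x\le w/\Lambda$.
By~(\ref{life-eqn}), this case contributes $O(K^2/\Lambda)\sum_iw_i=O(KL^2Q)$.

In the other cases $w_j<\Lambda x$, so $j$ has overrun more than $x/8$ before
$\tau_j$.

\step{Case 2: At least $x/16$ of this overrun occurs in $\Gamma$.}
This case contributes $O(K^2|\Gamma|)=O(KQ)$.

\step{Case 3: $|I_j|\le22mK^2\chi_j/\Lambda$.}
This case contributes $O(KL^3Q)$.

\smallskip
Before the last two cases, we show that Lemma~\ref{overrun-lemma} applies.
Since Case~3 fails, $\chi_j<\Lambda x/2$.
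Choose a time $t_1<\tau_j$ outside $\Gamma$ at which $j$ is being overrun and
has already received overrun at least $x/20$.

No time from the first overrun of $j$ through $\tau_j$ is $x$-clear.
Indeed, at its first overrun, $j$ is the largest job of the active level, say
$b'$.
By Lemma~\ref{deposit-lemma}(a), no deposit occurs at a level before $b'$ until
$\tau_j$, because $q_j>x/4>m\Lambda x/K$.
So $j$ stays in levels $b'$ and deeper, and all jobs there remain smaller than
$\Lambda x$.

Every interval containing $t_1$ is more than half light.
Hence $\chi_j>0$, and there are $x$-clear times
\[
t_0\in[t_1-\Lambda x,\,t_1]\qquad\text{and}\qquad t_2\in[t_1,\,t_1+3\chi_j].
\]
Both lie in $E_j$.
By the previous paragraph, $t_0$ precedes the first overrun of $j$, and
$t_2>\tau_j$.

Let $b$ be the deepest level with a job larger than $K^2x$ at time $t_0$, or
$0$ if there is none.
Since $t_0$ is clear, $M_b(t_0)\le K(N+B)x/K^4\le x/K$.
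Let $G_b$ be the set of times at which the depth is exactly $b$.
If $b>0$, consider the largest job of level $b$ from $t_0$ to the end of $I_j$.
While it is larger than $Kx$, no arrival or deposit moves it, and it runs only
at $x$-gaps.
By~(\ref{life-eqn}) it shrinks by only $O(Kx)$, so it stays larger than $Kx$.
Thus, throughout this period the depth is at least $b$ and every time in $G_b$
is an $x$-gap.
The same is trivially true if $b=0$.

Since $t_2$ is clear, $V(t_2)\le x/K^3$.
So the work released in $(t_0,t_2]$ is at most $W=3m\Lambda x$.
Whenever $j$ is overrun in $[t_0,t_1]$, it is the largest job of its level,
which is therefore deeper than $b$.
This level is $b+1$, since otherwise block $b+1$ would have volume at least
$Nx/4>2W$.
Also $b+1\le K$, because $t_1$ is light.
We can now apply Lemma~\ref{overrun-lemma} with $c=b+1$ and
$\theta=6m^2\Lambda x/K<x/4$.
For small enough $c_0$, it gives
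\[
x/20\le V(t_1)-M_b(t_1)+H+x/100 .
\]
During $[t_1,t_2]$, the difference $V-M_b$ decreases only at times in $G_b$,
and then at rate at most $m$.
Writing $X_j=[t_1,t_2]$, we obtain
\begin{equation} \label{split-eqn}
x/25\le x/K^3+m\,|G_b\cap X_j|+H .
\end{equation}

\step{Case 4: $H\ge x/100$.}
The quantity $H$ counts work done at heavy times in $E_j$ on jobs whose work is
between $6m^2\Lambda x/K$ and $\Lambda x$.
Each unit of work is counted by $O(L)$ chosen jobs.
So this case contributes $O(K^2L\cdot Q/K)=O(KLQ)$.

\step{Case 5: All remaining jobs.}
By~(\ref{split-eqn}), $|G_b\cap X_j|\ge x/(50m)$.
Let $T_j\supseteq X_j$ be the interval from $t_1$ to the end of $I_j$, and let
$\rho_j=23mKx/|I_j|$.
By~(\ref{life-eqn}), $|T_j|\le12mK^2x$ and $G_b$ has density at most $\rho_j$
in $T_j$.
Since Case~3 fails, its density in $X_j$ is at least
\[
\frac{x}{150m\chi_j}\ \ge\ \frac{22K^2x}{150\Lambda|I_j|}\ \ge\ 24\rho_j .
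\]
Group the jobs by $b$, by the power of two $\rho$ with $\rho/2<\rho_j\le\rho$,
and by $\log_2x$ modulo $3L$.
There are $O(L^2)$ groups for each $b$.
Fix a nonempty group.
By the covering fact, $G_b$ has density at most $2\rho$ in any union of its
intervals $T_j$.

Let $j$ in the group have class $x$.
The intervals $T_i$ of smaller classes in the group have length at most
$12mx/K\le|X_j|$.
Those that meet $X_j$ have a union of measure at most $3|X_j|$, which contains
at most $6\rho|X_j|$ of $G_b$.
This is at most half of $|G_b\cap X_j|$.
Assign to $j$ the part of $G_b\cap X_j$ outside these intervals.
It has measure at least $x/(100m)$, and no time is assigned to more than two
jobs of the group.

Let $T$ be the union of the $T_j$ in the group.
Summed over its jobs, the classes $x$ total at most
$200m|G_b\cap T|\le400m\rho|T|$.
Since $|I_j|\le46mKx/\rho$, the group contributes $O(K|T|)$.
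Because $12\rho\le1$, at least half of $T$ lies outside $G_b$, and there the
depth exceeds $b$.
By Lemma~\ref{depth-lemma},
\[
\sum_{b=0}^{K-1}|\{t:\text{the depth at $t$ exceeds }b\}|\le Q .
\]
So this case contributes $O(KL^2Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
Each class counted by $\kappa(t)$ has a chosen job $j$ with $t\in E_j$.
At most $\pi(t)$ of these jobs have $t\in[r_j,\tau_j)$.
The rest of $E_j$ has length $\Lambda x+|I_j|\le2|I_j|$.
The theorem now follows from Lemmas~\ref{depth-lemma}, \ref{debt-lemma},
and~\ref{charge-lemma}.
\end{proof}

\section{Impossibility of a smaller exponent} \label{lower-section}

We prove the lower bound for algorithms that may use any speed but pay for
exceeding $1+\eps$.
The {\em excess} of a schedule with processor speeds $\sigma_i(t)$ is
$\int\sum_i(\sigma_i(t)-1-\eps)^+dt$.
In this section, hidden constants are absolute.

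\begin{theorem} \label{lower-theorem}
Let $m\ge2$ and let $\eps$ be sufficiently small.
For every randomized online algorithm, there is an instance with a unit-speed
schedule \ADV\ such that
\[
\mathbb E\bigl[\text{flow}+\eps^{-3}\cdot\text{excess}\bigr]
=\Omega\bigl(\min\{\sqrt{m/\eps},\,\eps^{-3/5}\}\bigr)\cdot\text{flow}(\ADV).
\]
In particular, this bounds the competitive ratio of every algorithm with speed
$1+\eps$.
\end{theorem}

\begin{proof}
Let $h=\lfloor m/2\rfloor$ and $p=\min\{h,\lfloor\eps^{-1/5}\rfloor\}$.
We prove the bound $\Omega(\sqrt{p/\eps})$.
Set
\[
K=2\lceil(p\eps)^{-1/2}\rceil,\quad v=hK,\quad
P=\Bigl\lfloor\frac K{300\eps}\Bigr\rfloor,\quad T=P-6pK,\quad
r=\Bigl\lfloor\frac P{12pK}\Bigr\rfloor=\Theta\Bigl(\frac1{p\eps}\Bigr).
\]
A {\em stream of load $k$} releases $m$ jobs of work $k/m$ at each integer time.
Unless we say otherwise, \ADV\ runs each of them at rate $k/m$ for one time
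unit.

The instance is a {\em cycle} of rank $r$.
In every cycle, \ADV\ works at total rate $m$ and finishes all of the cycle's
jobs by its end.
A cycle of rank $0$ is a batch of $m$ equal jobs.
A cycle of rank $i\ge1$, in its own units, has length $P$ and consists of an
{\em opening}, a {\em hold} of length $T$, and a {\em closing}.
The hold is a sequence of $mT$ cycles of rank $i-1$, each scaled in time and
work to have length $1/m$, and hence total work $1$.

The opening depends only on the algorithm's expected behavior on the input so
far, so the resulting instance is deterministic.
All quantities concerning the algorithm below are expectations.
Let $X$ be its excess during the cycle, in the cycle's units, and let
$\xi=\eps mP+X\le v/100+X$.
In a subinterval of length $t$, any $k$ jobs receive at most
$\min\{k,m\}\,t+\xi$ work.

The opening starts with a set $A$ of $h$ jobs of work $K$, and a stream of load
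$m$ lasting $K$ time units.

\step{Case 1: At least $3v/4$ of the work of $A$ remains at time $K$.}
We end the opening with a stream of load $m-2h$ lasting $K/2$ time units, and
{\em mark} $A$.
At least $v/4-\xi$ marked work remains.
\ADV\ runs $A$ first, postponing $hK$ unit jobs, and finishes these during the
last $K/2$ time units.
This adds $O(mK^2)$ to its flow.

\smallskip
Otherwise, at least $v/4-\xi$ stream work remains at time $K$.
We then release a set $A'$ of $h$ jobs of work $(p+1)K$, and a stream of load
$m-h/2$ lasting $2pK$ time units.

\step{Case 2: At least $v/8$ stream work remains after this stream.}
We end the opening and mark its stream jobs.
\ADV\ has spare capacity $pv$ during the second stream, and $A\cup A'$ has work
$(p+2)v$.
It does all of this work except $2v$, which it leaves spread equally over
$\lceil2h/(p+1)\rceil=O(m/p)$ jobs of $A'$.
Constant rates of at most $1$ achieve this.

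\step{Case 3: Less than $v/8$ stream work remains.}
Then $A'$ has received at most $pv-v/8+2\xi$ work.
We end the opening with a stream of load $m-2h$ lasting $K$ time units, and
mark $A'$.
At least $v/8-3\xi$ marked work remains.
\ADV\ runs each job of $A'$ at rate $1/2$ during the second stream and each job
of $A\cup A'$ at rate $1$ during the third.

\smallskip
The closing has length at least $2pK$.
During it, \ADV\ finishes any jobs left in Case~2 at constant rates, and a
stream fills the rest of its capacity.

At any time in a hold, the work released since the hold began is at least $m$
times the elapsed time.
At most $1$ unit of it belongs to the current subcycle.
So the marked jobs and the jobs of earlier subcycles have remaining work at
least $v/8-4\xi-1\ge v/20-4X$.
Dividing by their largest possible work, at least $a-4X$ of them are
unfinished, where $a$ is given in the table below.
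We credit these jobs to the cycle.
None belongs to its current subcycle, so no job is credited twice at once.

Apart from the postponed jobs of Case~1 and the jobs kept through the hold in
Case~2, \ADV\ always has $O(m)$ jobs.
The holds of each positive rank cover at least a fraction $(1-6pK/P)^r\ge1/2$
of all time.
So we may charge the flow of these $O(m)$ jobs to the cycles at rate
$O(m/r)=O(mp\eps)$ per unit of hold time.
Per unit of hold time, we get:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
Case & $a$ & flow of \ADV & ratio\\ \hline
1 & $h/20$ & $O(mp\eps+mK\eps)$ & $\Omega(1/(K\eps))$\\
2 & $hK/20$ & $O(mp\eps+m/p)$ & $\Omega(pK)$\\
3 & $h/(20(p+1))$ & $O(mp\eps)$ & $\Omega(1/(p^2\eps))$
\end{tabular}
\end{center}
Since $p^5\le1/\eps$, each ratio is $\Omega(\sqrt{p/\eps})$.
Finally, each unit of excess lies in at most $r$ cycles of positive rank.
The terms $-4X$ therefore reduce the credited flow by at most
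$4Tr\le\eps^{-3}$ times the total excess.
\end{proof}

\section{Power-aware scheduling} \label{power-section}

We now return to flow plus energy, where the algorithm and the adversary have
the same processors.

\begin{theorem} \label{power-theorem}
Fix $m\ge2$ and let $\text{power}=\text{speed}^\alpha$.
As $\alpha\to\infty$, total flow plus energy has a deterministic
$O(\sqrt\alpha\log^3\alpha)$-competitive algorithm, and every randomized
algorithm has competitive ratio $\Omega(\sqrt{\alpha/\log\alpha})$.
\end{theorem}

\begin{proof}
By convexity, for all $\sigma\ge0$ and $\beta>0$,
\begin{equation} \label{convex-eqn}
\sigma^\alpha\ge\alpha\beta^{\alpha-1}(\sigma-\beta)^+ .
\end{equation}
For the lower bound, take $\eps=3(\ln\alpha)/\alpha$ and $\beta=1+\eps$.
For large $\alpha$ we have $\alpha\beta^{\alpha-1}\ge\alpha^3\ge\eps^{-3}$, so
the energy of any schedule is at least $\eps^{-3}$ times its excess.
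The energy of a unit-speed schedule is at most its flow.
Theorem~\ref{lower-theorem} now gives the bound.

For the upper bound, let $K=\lceil\sqrt\alpha\,\rceil$ and
$\eps=1/K^2\le1/\alpha$.
Let \OPT\ denote both an optimal schedule and its cost.
Since $1+\sigma^\alpha\ge\sigma$, we have $\sum_jw_j\le\OPT$.

Consider a single processor that uses power $m\sigma^\alpha$ at speed
$m\sigma$.
By convexity, it can imitate \OPT\ at no greater cost.
We simulate the algorithm of Theorem~\ref{bcp-theorem} on this processor.
Let $R$ be the resulting schedule and $m\sigma_0(t)$ its speed, so that
\[
\int\bigl(n^R(t)+m\sigma_0(t)^\alpha\bigr)\,dt\le3\,\OPT .
\]
Let $\beta(t)=\max\{\sigma_0(t),K^{1/\alpha}\}$, and define a virtual clock
that advances at rate $(1+\eps)\beta(t)\ge1$.
Our algorithm runs \ALG\ in virtual time.
It is online, and its busy processors have real speed $(1+\eps)^2\beta(t)$.

We first bound its energy, using $(1+\eps)^{2\alpha}\le e^2$.
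When $\beta=\sigma_0$, the power is at most $e^2m\sigma_0^\alpha$.
At other times, each unit of work costs at most $e^2K$.
So the energy is $O(K)\,\OPT$.

To bound the flow, we apply Theorem~\ref{main-theorem}.
In virtual time, $R$ is a relaxed schedule.
To obtain \ADV, we follow \OPT\ with its speeds capped at $\beta(t)$.
The work removed by the cap joins a queue, which is served one job at a time at
real rate $\eps\beta(t)$.
This is a unit-speed schedule in virtual time.
By~(\ref{convex-eqn}) and $\beta^{\alpha-1}\ge K/2$, the total queued work is
at most $2\,\OPT/(\alpha K)$.
The queue is therefore nonempty for
$O(\OPT/(\eps\alpha K))=O(\OPT/K)$ virtual time, which contributes $O(\OPT)$ to
$Q$.

At other times $n^{\ADV}\le n^{\OPT}$.
For large $\alpha$ we have $K\le2^{\alpha-1}$.
So if $\beta>2$, then $\beta=\sigma_0$ and $K\beta\le\sigma_0^\alpha$.
These times thus contribute at most
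\[
\int2\beta\min\{n^{\OPT},K\}\,dt
\le\int\bigl(4n^{\OPT}+2\sigma_0^\alpha\bigr)\,dt=O(\OPT).
\]
Hence $Q=O(\OPT)$.
Now integrate the inequality of Theorem~\ref{main-theorem} over real time.
The first term gives $O(KL^3)\int n^R\,dt$.
The integral of $f$ over real time is at most its integral over virtual time.
So the flow is $O(KL^3)\,\OPT=O(\sqrt\alpha\log^3\alpha)\,\OPT$.
\end{proof}

\section{Future work} \label{future-section}

The main question we leave open is the ratio when the number of processors is
unbounded.
With speed $1+\eps$, it lies between $\Omega(\eps^{-3/5})$ and $O(1/\eps)$.
The proof of Theorem~\ref{power-theorem} gives the corresponding lower bound
$\Omega((\alpha/\log\alpha)^{3/5})$ for flow plus energy.
We do not know whether Theorem~\ref{lower-theorem} is tight for all $m$, or
whether any logarithmic factor is needed in Theorem~\ref{main-theorem}.

Our algorithm also relies on frequent preemption and migration, which are
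costly in real systems.
The lower bounds apply to algorithms without migration as well, but it remains
open whether such algorithms can match them.

\end{document}
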